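\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,float,algorithm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde O}

\title{Faster Dynamic Range Mode in Linear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We store a sequence of $n$ elements under replacements, insertions and
deletions, and report a most frequent element of any query range. We give a
deterministic data structure that occupies $O(n)$ words and performs every
operation in $O(n^{0.623})$ worst-case time. This improves both the
$O(n^{2/3})$ bound of El-Zein, He, Munro and Sandlund for linear space and the
$O(n^{0.6524})$ bound of Gu, Polak, Vassilevska Williams and Xu, whose structure
takes $O(n^{1.3262})$ space. The result is one point on a linear-space tradeoff,
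which also gives $O(n^{0.542})$ update time with $\tO(n^{2/3})$ query time.
The same bounds hold for least frequent element queries in which the answer may
be absent from the range. For path mode queries in a tree whose nodes are
recolored, we obtain $O(n^{0.623})$ time and $O(n\log n)$ space, improving the
previous time bound of $O(n^{0.6581})$.
\end{abstract}

\section{Introduction}

A mode of a multiset is an element of largest multiplicity. In the dynamic range
mode problem, a sequence changes one element at a time, and a query asks for a
mode of a contiguous part of it.

El-Zein, He, Munro and Sandlund~\cite{EHMS18} solved this problem in $O(n^{2/3})$
time per operation and linear space. Fast matrix multiplication has since lowered
the exponent~\cite{SX20,GPVX21}, but at the price of more than $n^{1.32}$ space.
We lower the exponent further and return to linear space.
Table~\ref{tab} compares the bounds.

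\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
Query Type & Query Time & Update Time & Space & Citation\\ \hline
Mode & $\tO(n^{3/4})$ & $\tO(n^{3/4})$ & $O(n)$ & \cite{C14}\\
 & $\tO(n^{2/3})$ & $\tO(n^{2/3})$ & $O(n^{4/3})$ & \cite{C14}\\
 & $O(n^{2/3})$ & $O(n^{2/3})$ & $O(n)$ & \cite{EHMS18}\\
 & $O(n^{0.656})$ & $O(n^{0.656})$ & $O(n^{1.328})$ & \cite{SX20}\\
 & $O(n^{0.6524})$ & $O(n^{0.6524})$ & $O(n^{1.3262})$ & \cite{GPVX21}\\
 & $O(n^{0.623})$ & $O(n^{0.623})$ & $O(n)$ & new\\
 & $\tO(n^{2/3})$ & $O(n^{0.542})$ & $O(n)$ & new\\ \hline
Least Frequent, & $\tO(n^{2/3})$ & $O(n^{2/3})$ & $O(n)$ & \cite{EHMS18}\\
Allowing Zero & $O(n^{0.623})$ & $O(n^{0.623})$ & $O(n)$ & new\\ \hline
Path Mode & $O(n^{0.6581})$ & $O(n^{0.6581})$ & polynomial & \cite{GH22}\\
 & $O(n^{0.623})$ & $O(n^{0.623})$ & $O(n\log n)$ & new\\ \hline
\end{tabular}
\caption{Upper bounds for dynamic frequency queries.}\label{tab}
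\end{table}

\subsection{Our Results}

Let $\omega(k)$ be the exponent of multiplying an $m\times m^k$ matrix by an
$m^k\times m$ matrix over the rationals, and let $\omega=\omega(1)$.

\begin{theorem}\label{main}
Fix a rational $k>3/2$ and a constant $\delta>0$. There is a deterministic data
structure that stores a sequence of current length $n$ in $O(n)$ words, answers
range mode queries in worst-case time $\tO(n^{k/(k+1)})$, and supports
replacement, insertion and deletion in worst-case time
\[
O\bigl(n^{(\omega(k)-k+1/2)/(k+1)+\delta}\bigr).
\]
In particular, all operations can be supported in $O(n^{0.623})$ time.
\end{theorem}

The numerical bound uses the following theorem of
Uzna\'nski~\cite[Theorem~1.1]{Uzn26}, which builds on the bound
$\omega\le 9/4$~\cite{OAI26} (see also~\cite{ABZ26}). Over every field of
characteristic zero,
\begin{equation}\label{rect}
\omega(k)\le 1+k+\frac1{4k}\qquad\text{for } k\ge \tfrac12 .
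\end{equation}
With \eqref{rect}, both exponents in Theorem~\ref{main} tend to
$(2+\sqrt{13})/9=0.6228\ldots$ as $k$ tends to $(3+\sqrt{13})/4$. The choice
$k=1.652$ gives query exponent below $0.62293$ and update exponent below
$0.62268+\delta$. The choice $k=2$ gives query time $\tO(n^{2/3})$ and update
time $O(n^{13/24+\delta})$. The improvement does not hinge on \eqref{rect}: the
elementary inequality $\omega(k)\le\omega+k-1$ gives any exponent above
$(2\omega-1)/(2\omega+1)$, which is below $0.652$ already for
$\omega<2.372$~\cite{VXXZ24}.

As in~\cite{EHMS18}, we count how many distinct elements have each frequency in a
span. We only store these counts modulo a prime, in the sense that frequencies
with equal residues are lumped together, and we compute them by matrix
multiplication. The wrong frequencies that get lumped in are removed during the
query, using a short list of suspects that is shared by many spans. To keep the
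lists short, we classify elements by how often they occur near the two ends of
the query. In a class with many members, each member's frequency is known
accurately in advance, so only a narrow window of frequencies has to be counted.
The size of a class and the width of its window cancel in the bound on the
number of suspects.

Two limitations should be noted. We do not reach the conditional lower bound
of $n^{1/2-o(1)}$; even the ideal value $\omega(k)=k+1$ would only bring
Theorem~\ref{main} down to exponent $3/5$. Also, we load an initial sequence by
$n$ insertions, which is slower than the $O(n^{4/3})$ construction
of~\cite{EHMS18}.

Section~\ref{prev} reviews earlier work and Section~\ref{prelim} fixes notation.
Section~\ref{setup} describes the data structure for an array of fixed length.
Section~\ref{query} gives the query algorithm and Section~\ref{update} the update
algorithm. Sections~\ref{least} and~\ref{path} treat least frequent elements and
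paths in trees. Appendix~\ref{insdel} adds insertions and deletions and completes
the proof of Theorem~\ref{main}.

\section{Previous Work}\label{prev}

\subsection{Static and Batched Range Mode}

Krizanc, Morin and Smid~\cite{KMS05} split a query into a precomputed span and two
short fringes. Chan et al.~\cite{C14} refined this to $O(\sqrt{n/\log n})$ query
time in linear space. Vassilevska Williams and Xu~\cite{VX20} connected batches of
queries to structured min-plus products.

Chi, Duan, Xie and Zhang~\cite{CDXZ22} compute monotone min-plus products by
counting sums modulo a random prime and subtracting the false matches, which they
locate through coarser approximations. Jin, Park, Saha and Xu~\cite{JPSX26}
derandomized this method, and di Gravina~\cite{diG26} uses it to answer $n$
offline range mode queries in $O(n^{1.395})$ time. We borrow the modular counting
from~\cite{CDXZ22}. The difference is that we subtract false matches only for the
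span and the frequencies that a query needs, at the time it needs them.

\subsection{Dynamic Range Mode}

Chan et al.~\cite{C14} gave the two bounds at the top of Table~\ref{tab}, and
El-Zein et al.~\cite{EHMS18} improved both. From the latter paper we take the
counts per frequency, and the idea of identifying an answer by shrinking or
growing the range.

Sandlund and Xu~\cite{SX20} went below exponent $2/3$ by periodically rebuilding a
static structure whose queries may exclude a given set of elements. We also work
with such excluded sets. Gu et al.~\cite{GPVX21} improved the static structure and
obtained time $n^{(\omega+9)/(\omega+15)+o(1)}$, or $O(n^{0.6524})$ with
rectangular multiplication. The former exponent is above $0.647$ even if
$\omega=2$. Gao and He~\cite{GH22} extended the approach to paths in trees. A
recent account~\cite{ZBC26} lists~\cite{EHMS18,GPVX21,GH22} as the best known
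bounds.

\subsection{Lower Bounds}

Under the combinatorial $4$-Clique hypothesis, Jin and Xu~\cite{JX22} showed that
no combinatorial structure with polynomial preprocessing achieves time
$O(n^{2/3-\eps})$ for both queries and updates. Some use of fast matrix
multiplication is therefore to be expected. For unrestricted algorithms, the OMv
hypothesis gives a lower bound of $n^{1/2-o(1)}$ (see~\cite{JX22}).

\section{Preliminaries}\label{prelim}

We use a word RAM with $\Theta(\log n)$-bit words and measure space in words,
including all working space. Element values are called \emph{colors} and fit in a
word. The notation $\tO$ hides polylogarithmic factors. Hidden constants depend on
$k$ and on a small constant $\eps>0$. Inputs of bounded size are handled by brute
force.

\paragraph{Signed arrays.}
It is convenient to solve a slightly more general problem. A \emph{signed array}
$A$ has $n$ entries, where $n$ is a power of two. Each entry is blank or consists
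of a color and a sign $\pm1$. An \emph{update} overwrites one entry. Let $F_c(x)$
be the sum of the signs of the entries of color $c$ among $A[0],\dots,A[x-1]$. For
$0\le l\le r\le n$, the \emph{score} of $c$ on the half-open range $[l,r)$ is
\[
f_c(l,r)=F_c(r)-F_c(l).
\]
A \emph{score query} returns the largest $f_c(l,r)$ over all colors that occur
anywhere in $A$, or $-\infty$ if there are none. When all signs are $+1$, scores
are frequencies.

\paragraph{Parameters.}
Choose powers of two $T=\Theta(n^{k/(k+1)})$ and
$G=\Theta(\sqrt{n/T}\cdot n^{-\eps})$, and put
\[
g=n/T,\qquad P=g/G,\qquad b=PT=n/G,\qquad K=8T .
\]
Thus $T=\Theta(g^k)$ and $P=\Theta(\sqrt g\,n^\eps)$. Since $k>3/2$, for small
enough $\eps$ we have
\begin{equation}\label{params}
1\le G\le P\le g\le T,\qquad G^2T=O(n^{1-2\eps}),\qquad g^2P=O(n^{1-\eps}).
\end{equation}

The $g+1$ multiples of $T$ in $[0,n]$ are called \emph{endpoints}. We also cut the
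array into $G$ \emph{blocks}, where block $I$ is $[Ib,(I+1)b)$. The block of an
endpoint $L$ is $\min(\lfloor L/b\rfloor,G-1)$.

Fix a signed array and a pair of blocks $I\le J$. Let $m_c(I)$ be the number of
entries of color $c$ in block $I$. The \emph{estimate} of $c$ is
$u_c=f_c(Ib,Jb)$. The \emph{weight} $w_c$ is $0$ if $m_c(I)=m_c(J)=0$, and
otherwise it is the least power of two that is at least $\max(m_c(I),m_c(J))$.
Both depend on the pair $(I,J)$, which will always be clear from context.

\begin{lemma}\label{weights}
Let $L\le R$ be endpoints whose blocks are $I$ and $J$.
\begin{enumerate}
\item Every color satisfies $|f_c(L,R)-u_c|\le 2w_c$.
\item For $w\ge1$, fewer than $4b/w$ colors have weight $w$.
\item $\sum_c|u_c|\le n$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $f_c(L,R)-u_c=f_c(Jb,R)-f_c(Ib,L)$, and the two terms are at most
$m_c(J)$ and $m_c(I)$ in absolute value. A color of weight $w\ge 1$ occupies more
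than $w/2$ of the at most $2b$ entries of the two blocks. Finally, each entry
contributes to at most one estimate.
\end{proof}

We need matrix multiplication in the following standard form.

\begin{lemma}\label{mm}
For every sufficiently large prime $p$ of $O(\log n)$ bits, a $(g+1)\times T$
matrix and a $T\times(g+1)$ matrix over $\mathbb F_p$ can be multiplied in
$O(g^{\omega(k)+\eps})$ time and $O(n)$ space.
\end{lemma}
\begin{proof}
By the rank characterization of $\omega(k)$, there are a constant $m$, with $m^k$
an integer, and a bilinear scheme with rational coefficients for the shape
$m\times m^k\times m$ that uses at most $m^{\omega(k)+\eps/2}$ products. The scheme
remains valid modulo every prime that divides none of its denominators. Pad the
dimensions by constant factors and apply it recursively. Perform the recursive
products one at a time, adding each to the output before starting the next. The
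space is then a geometric sum with first term $O(gT+g^2)=O(n)$.
\end{proof}

\section{Data Structure Setup}\label{setup}

The structure is built on \emph{snapshots} $S_0,S_1,\dots,S_h$, which are earlier
states of $A$, and on the blank array $S_{h+1}$. Section~\ref{update} chooses them
so that $h=O(1)$ and $S_0$ is fewer than $3T$ updates old.

\emph{Level} $i$, for $0\le i\le h$, records the difference between $S_i$ and
$S_{i+1}$. Call a color \emph{changed} if its positions or signs differ in these
two snapshots. A \emph{version} is a pair $v=(c,S)$, where $c$ is changed,
$S\in\{S_i,S_{i+1}\}$, and $c$ occurs in $S$. Its \emph{coefficient} $\eta_v$ is
$+1$ if $S=S_i$ and $-1$ if $S=S_{i+1}$. We write $F_v,f_v,m_v,u_v,w_v$ for the
quantities of color $c$ in $S$. The set of versions is $V_i$, and $|V_i|\le2n$.

A \emph{window} is a tuple $W=(I,J,w,\tau)$, where $I\le J$ are blocks, $w$ is a
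power of two with $1\le w<P/4$, and $\tau$ is an integer with $|\tau|\le g$. Its
\emph{targets} are the integers $t$ with $|t-\tau|\le2w$. Let $q\in(P,2P]$ be a
prime. A \emph{collision} of level $i$ with $W$ modulo $q$ is a pair $(v,e)$, where
$v\in V_i$ has weight $w$ and $e$ is an integer, such that
\[
|e|\le4w\qquad\text{and}\qquad u_v-\tau-e\ \text{ is a nonzero multiple of } q .
\]
A version that appears in a collision is a \emph{suspect}.

We store each snapshot as an array, and also as a list of its entries sorted by
color and position, with prefix sums of signs. Scores, estimates and weights can
then be evaluated in $O(\log n)$ time.

\begin{lemma}\label{primes}
For each level $i$ we can find a set $Q_i$ of $O(\log n)$ primes in $(P,2P]$, and
assign to every window $W$ a prime $q_i(W)\in Q_i$, so that level $i$ has
$O(T\log n)$ collisions with $W$ modulo $q_i(W)$. Given the snapshots and $V_i$,
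this takes $\tO(PG^2(|V_i|+g))$ time and $\tO(g^2)$ extra space.
\end{lemma}
\begin{proof}
Fix a window. By Lemma~\ref{weights}, applied to both snapshots, fewer than $8b/w$
versions have weight $w$. So there are at most $(8b/w)(8w+1)\le72b$ pairs $(v,e)$
to consider. For each pair, $|u_v-\tau-e|\le3n$. If this number is nonzero, it has
at most $\lambda=\log(3n)/\log P=O(1)$ prime divisors larger than $P$. Summed over
all primes in $(P,2P]$, the number of collisions is therefore at most
$72\lambda b$.

Let $\beta=\Omega(P/\log P)$ be the number of these primes. Call a prime
\emph{good} for the window if it has at most $144\lambda b/\beta=O(T\log n)$
collisions. At least half of the primes are good for each window. Hence, for any
set of windows, some prime is good for at least half of the set. We repeatedly
pick such a prime for the windows that are still unassigned, and assign it to
those for which it is good. There are $O(G^2g\log n)=\tO(g^2)$ windows, so
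$O(\log n)$ rounds suffice.

In each round we try all primes $q$ and all block pairs, one at a time. For each
weight $w<P/4$, one pass over $V_i$ gives two histograms of the versions of weight
$w$. The entry $H[\rho]$ counts those with $u_v\equiv\rho\pmod q$, and $H'[x]$, for
$|x|\le g+P$, counts those with $u_v=x$. The number of collisions with
$(I,J,w,\tau)$ is
\[
\sum_{|e|\le4w}\bigl(H[(\tau+e)\bmod q]-H'[\tau+e]\bigr).
\]
A sliding sum evaluates this for all $\tau$ in $O(g)$ time. Each prime and block
pair thus costs $\tO(|V_i|+g)$ time.
\end{proof}

For a block pair $I\le J$ and a weight $w\in\{0,1,2,4,\dots,b\}$, the \emph{class}
$\Gamma_{I,J,w}$ consists of the colors that occur in $S_0$ and have weight $w$
there. A class is \emph{large} if it has at least $2K$ colors. We can now list
what is stored.

\begin{enumerate}
\item The array $A$, a log of the last $3n$ updates, and a balanced search tree on
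the entries of $A$, ordered by color and position, with subtree sums of signs.
The tree gives any current score, and tests whether a color occurs in $A$, in
$O(\log n)$ time.
\item For each level $i$, its two snapshots, the sorted set $V_i$, and the primes
and assignment of Lemma~\ref{primes}.
\item For each level $i$, prime $q\in Q_i$ and weight $1\le w<P/4$, a table with an
entry for all endpoints $L\le R$ and residues $\rho$ modulo $q$:
\[
B_{i,q,w}[L,R,\rho]:=\sum\bigl\{\eta_v : v\in V_i,\ w_v=w,\
f_v(L,R)\equiv\rho \!\!\pmod q\bigr\}.
\]
Weights here refer to the blocks of $L$ and $R$.
\item For each class, a list $D_{I,J,w}$. If the class is not large, the list is
the whole class. Otherwise it holds $K$ members with the largest estimates, and we
record the smallest estimate $\tau$ on the list.
\item For each large class with $w\ge1$ and each level $i$, the list of suspects of
level $i$ for the window $W=(I,J,w,\tau)$ modulo $q_i(W)$.
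\end{enumerate}

We refer to items 2 and 3 as the \emph{level structures} and to items 4 and 5 as
the \emph{lists}. A level without versions needs no primes or tables.

The tuple in item 5 is indeed a window. Lemma~\ref{weights} gives
$16T=2K<4b/w$, so $w<P/4$. It also shows that fewer than $K$ colors have estimate
above $n/K$, and fewer than $K$ have estimate below $-n/K$. The $K$th largest of at
least $2K$ estimates therefore satisfies $|\tau|\le n/K\le g$.

\begin{lemma}\label{space}
Items 1--5 take $O(n)$ space.
\end{lemma}
\begin{proof}
Item 1, the snapshots and the sets $V_i$ take $O(n)$ space, since $h=O(1)$. The
assignments of primes take $\tO(g^2)$ space and the tables take $\tO(g^2P)$. There
are $O(G^2\log n)$ classes, each with lists of total length $O(T\log n)$. By
\eqref{params}, the last three amounts are $o(n)$.
\end{proof}

\begin{lemma}\label{buildlevel}
Given $S_i$ and $S_{i+1}$, the structure of level $i$ can be built in $O(n)$ space
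and in time
\[
\tO\Bigl(n+\bigl(1+|V_i|/T\bigr)P\,g^{\omega(k)+\eps}+g^2P^2+PG^2(|V_i|+g)\Bigr).
\]
\end{lemma}
\begin{proof}
Sorting and comparing the snapshots gives $V_i$, and Lemma~\ref{primes} gives the
primes. It remains to fill each of the $O(\log^2n)$ tables $B_{i,q,w}$. We encode
scores as exponents, as is usual for min-plus products~\cite{AGM97}.

Let $\chi_y(v,L)$ be $1$ if $v$ has at most $y$ entries in the block of $L$, and
$0$ otherwise. For the blocks of $L$ and $R$, the indicator of $w_v=w$ equals
\[
\chi_w(v,L)\,\chi_w(v,R)-\chi_{w/2}(v,L)\,\chi_{w/2}(v,R).
\]
For $y\in\{w,w/2\}$, define matrices of monomials in a variable $z$ by
\[
M_y[L,v]=\eta_v\,\chi_y(v,L)\,z^{(-F_v(L))\bmod q},\qquad
M'_y[v,R]=\chi_y(v,R)\,z^{F_v(R)\bmod q}.
\]
Entry $(L,R)$ of $M_wM'_w-M_{w/2}M'_{w/2}$ has degree at most $2q-2$. Its
coefficients of $z^\rho$ and $z^{\rho+q}$ add up to $B_{i,q,w}[L,R,\rho]$.

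All coefficients lie in $[-2n,2n]$, so it suffices to compute them modulo a prime
$p\in(4n,8n]$, which we find with a sieve. We evaluate the products at $2q-1$
points of $\mathbb F_p$. For each point, split $V_i$ into groups of at most $T$
versions. For one group at a time, write down the evaluated matrices in $\tO(gT)$
time, multiply them by Lemma~\ref{mm}, and accumulate the result. Since
$\omega(k)\ge k+1$, this accounts for the second term of the bound. Finally, invert
the Vandermonde matrix in $\tO(P^3)$ time and interpolate each of the $O(g^2)$
entries in $O(P^2)$ time. The working space is $O(n+g^2P)=O(n)$.
\end{proof}

\begin{lemma}\label{buildlists}
Given the level structures, the lists can be built in $\tO(Gn)$ time and $O(n)$
space.
\end{lemma}
\begin{proof}
For each $I$, sweep $J$ from $I$ to $G-1$, keeping all colors of $S_0$ in a search
tree ordered by their estimates. Initializing the tree takes $\tO(n)$ time, and
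advancing $J$ takes $\tO(b)$ time.

For the current pair $(I,J)$, scan the two blocks of $S_0$ to find all colors of
positive weight, and sort them by weight and estimate. For the class of weight
$0$, walk down the tree from the largest estimate until $2K$ members are found or
the tree is exhausted. This skips at most $2b$ colors. Item 4 thus costs $\tO(b)$
time per pair.

A suspect has positive weight, so it occurs in block $I$ or $J$ of one of the two
snapshots of its level. We scan these blocks, and for each version $v$ found we
test whether $[u_v-\tau-4w,\,u_v-\tau+4w]$ contains a nonzero multiple of the
assigned prime. This also takes $\tO(b)$ time. The total is
$\tO(Gn+G^2b)=\tO(Gn)$.
\end{proof}

The next lemma is how a query uses the tables.

\begin{lemma}\label{count}
Let $L\le R$ be endpoints with blocks $I$ and $J$, and let $\Gamma_{I,J,w}$ be a
large class with $w\ge1$ and window $W$. In $O(T\log^2n)$ total time we can
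compute, for every target $t$ of $W$, the number of colors in the class whose score
on $[L,R)$ in $S_0$ is $t$.
\end{lemma}
\begin{proof}
Let $N_i(t)$ be the number of colors that have weight $w$ and score $t$ in $S_i$.
We want $N_0(t)$, and we know $N_{h+1}(t)=0$. Unchanged colors contribute equally
to consecutive snapshots, so
\[
N_0(t)=\sum_{i=0}^h\Delta_i(t),\qquad
\Delta_i(t)=N_i(t)-N_{i+1}(t)=\sum\{\eta_v: v\in V_i,\ w_v=w,\ f_v(L,R)=t\}.
\]

Fix $i$ and put $q=q_i(W)$. The entry $B_{i,q,w}[L,R,t\bmod q]$ equals
$\Delta_i(t)$ plus the coefficients of those versions $v$ of weight $w$ for which
$f_v(L,R)-t$ is a nonzero multiple of $q$. For such a version, put
\[
e=\bigl(u_v-f_v(L,R)\bigr)+(t-\tau).
\]
Then $|e|\le4w$ by Lemma~\ref{weights}, and $u_v-\tau-e=f_v(L,R)-t$. Hence $v$ is a
suspect.

So we read the table entries of all $4w+1\le P$ targets, and evaluate $f_v(L,R)$
for each of the $O(T\log n)$ suspects. Because $q>P$, this score is congruent to at
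most one target $t$. If there is such a target and it differs from the score, we
subtract $\eta_v$ from its count. What remains is $\Delta_i(t)$.
\end{proof}

\section{Range Mode Query}\label{query}

We first answer score queries, and then recover a mode from them.

\begin{algorithm}[H]
\caption{Score Query on $[l,r)$}\label{algq}
Let $L$ and $R$ be the first and last endpoints in $[l,r]$, and call
$[l,L)\cup[R,r)$ the fringe. If $[l,r]$ contains no endpoint, put $L=R=0$ and let
the fringe be $[l,r)$. Let $I$ and $J$ be the blocks of $L$ and $R$.
\begin{enumerate}
\item Let $X$ contain the colors in the fringe of $A$, and every color written or
overwritten since $S_0$. For each $c\in X$ that occurs in $A$, record its current
score on $[l,r)$.
\item For every weight $w$ and every $c\in D_{I,J,w}\setminus X$, record the score
of $c$ on $[L,R)$ in $S_0$.
\item For every large class $\Gamma_{I,J,w}$ with $w\ge1$:
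\begin{enumerate}
\item Compute the counts of Lemma~\ref{count}.
\item For each $c\in X\cap\Gamma_{I,J,w}$ whose score on $[L,R)$ in $S_0$ is a
target, decrease the count of that target by one.
\item Record every target whose count is still positive.
\end{enumerate}
\item Return the largest recorded value, or $-\infty$ if there is none.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thmq}
Algorithm~\ref{algq} answers a score query in $O(T\log^3n)$ time.
\end{theorem}
\begin{proof}
The fringe has fewer than $2T$ entries, and fewer than $3T$ updates have occurred
since $S_0$, each involving at most two colors. Thus $|X|<8T=K$. There are
$O(\log n)$ weights, and for each of them steps 2 and 3 take $O(T\log^2n)$ time.

A color outside $X$ occurs in $A$ exactly when it occurs in $S_0$, and its current
score on $[l,r)$ equals its score on $[L,R)$ in $S_0$. After step 3(b), the count
of a target is the number of colors in $\Gamma_{I,J,w}\setminus X$ with that
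score. So every recorded value is the current score of a color that occurs in $A$.

It remains to show that the largest score is recorded. Let $c$ attain it. If
$c\in X$, step 1 records it. Otherwise $c$ lies in some class $\Gamma_{I,J,w}$, and
if $c\in D_{I,J,w}$, step 2 records it. In the remaining case the class is large
and $u_c\le\tau$. Since $|X|<K$, there is a color $d\in D_{I,J,w}\setminus X$, and
$u_d\ge\tau$. The choice of $c$ and Lemma~\ref{weights} give, in $S_0$,
\[
\tau-2w\le f_d(L,R)\le f_c(L,R)\le\tau+2w .
\]
If $w=0$, the two scores are equal, and step 2 records the score of $d$. If
$w\ge1$, the score of $c$ is a target, and step 3 records it.
\end{proof}

Now let all signs be $+1$, and suppose $[l,r)$ is not entirely blank. Let $t\ge1$
be the answer to the score query. The answer on $[l,r')$ is nondecreasing in $r'$,
so binary search finds the least $r'\le r$ for which it equals $t$. The entry
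$A[r'-1]$ is the one that raises the answer to $t$. Its color therefore occurs $t$
times in $[l,r')$ and is a mode of $[l,r)$. This takes $O(T\log^4n)$ time.

\section{Update Operation}\label{update}

Each level is rebuilt in the background, with older levels rebuilt less often.
This follows the general methods of Bentley and Saxe~\cite{BS80} and of Overmars
and van Leeuwen~\cite{OvL81}. A level chooses new primes whenever it is rebuilt,
which is why no assumption on the updates is needed.

Put $E_0=T$ and $E_{i+1}=\min(n,\,2^{\lceil\eps\log_2 n\rceil}E_i)$, and let $h$ be
the first index with $E_h=n$. Then $h\le\lceil1/\eps\rceil$, and each ratio
$E_{i+1}/E_i$ is a power of two between $2$ and $2n^\eps$. Time is the number of
updates performed so far. The array is blank at time $0$ and at negative times.

\emph{Period} $m$ of level $i$ is the time interval $[mE_i,(m+1)E_i)$. Throughout
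this period, $S_i$ is the state of $A$ at time $(m-2)E_i$. At any time $x$, the
time $s_i$ at which $S_i$ was taken thus satisfies
\begin{equation}\label{age}
x-3E_i<s_i\le x-2E_i .
\end{equation}
In particular, $S_0$ is fewer than $3T$ updates old. Since $E_i$ divides
$E_{i+1}$, both snapshots of level $i$ stay fixed during each of its periods. All
snapshots stay fixed during a period of level $0$.

\begin{algorithm}[H]
\caption{Update of One Entry}\label{algu}
\begin{enumerate}
\item Change the entry in $A$ and in the search tree, and log its position and its
old and new contents.
\item For each level $i$, currently in period $m$, perform a $1/E_i$ share of the
work of building its structure for period $m+2$.
\item If level $0$ is in period $m$, perform a $1/T$ share of the work of building
the lists for period $m+1$.
\item For each level whose period has just ended, discard its structure and switch
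to the next one. If this includes level $0$, do the same for the lists.
\end{enumerate}
\end{algorithm}

The shares are measured against the time bounds of Lemmas~\ref{buildlevel}
and~\ref{buildlists}. The structures for periods $0$ and $1$, and the lists for
period $0$, involve only blank snapshots and are empty.

\begin{theorem}\label{thmu}
A blank signed array can be initialized in $O(n)$ time. Algorithm~\ref{algu} then
maintains items 1--5 in $O(n)$ space and in worst-case time
$O(g^{\omega(k)-k+1/2}\,n^{4\eps})$ per update.
\end{theorem}
\begin{proof}
We first check that each job has its input. The job that level $i$ runs in period
$m$ needs the two snapshots in force at time $x=(m+2)E_i$. One is the state at time
$mE_i$, when the job starts. The other is blank if $i=h$. Otherwise, by
\eqref{age}, it is the state at a time in $(x-3E_{i+1},\,x-2E_{i+1}]$. This is
before the job starts and fewer than $3n$ updates before it ends.

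To obtain the state at such a time $s$, the job copies $A$ entry by entry, while
updates continue. It then reads the log backwards, from the moment the copy was
finished to time $s$, and writes the old contents into the copy. A position updated
in this interval ends with the contents it had before its first update after $s$.
Every other position was copied correctly. This takes $O(n)$ time.

A level structure is finished $E_i\ge T$ updates before it comes into use. All
level structures needed by a job of step 3 are therefore ready when that job
starts. At any moment we hold at most three structures per level and two sets of
lists, counting those under construction. By Lemmas~\ref{space},
\ref{buildlevel} and~\ref{buildlists}, the space is $O(n)$.

For $i<h$, fewer than $3E_{i+1}$ updates separate the two snapshots of level $i$.
Each update accounts for at most two colors and hence four versions. For $i=h$ we
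have $|V_h|\le n=E_h$. In both cases $|V_i|=O(n^\eps E_i)$. Divide the bound of
Lemma~\ref{buildlevel} by $E_i\ge T\ge g$ and the bound of Lemma~\ref{buildlists}
by $T$. The time per update is
\[
\tO\left(g+\frac{n^\eps P\,g^{\omega(k)+\eps}}{T}+\frac{g^2P^2}{T}
+n^\eps PG^2+gG\right).
\]
The second term is $O(g^{\omega(k)-k+1/2}\,n^{3\eps})$. Using
$T=\Omega(g^{3/2})$ and $PG=g$, every other term is $O(g^{3/2}n^{2\eps})$. Since
$\omega(k)\ge k+1$, the claimed bound follows.
\end{proof}

\section{Range Least Frequent Query, Allowing Zero}\label{least}

This query asks for a color that occurs in the sequence and has the fewest
occurrences, possibly none, in the range.

\begin{theorem}\label{thml}
The bounds of Theorem~\ref{main} also hold for range least frequent queries,
allowing zero.
\end{theorem}
\begin{proof}
Give every entry the sign $-1$. A negated score query is then the least frequency
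in the range among the colors of $A$. We also keep the colors in a search tree
ordered by their total frequencies.

Let $t$ be the least frequency in $[l,r)$. Grow this range to $[0,n)$ one entry at
a time, first to the right and then to the left. The least frequency never
decreases along this chain of ranges. If it is still $t$ at the end, a color of
least total frequency occurs at most $t$ times in $[l,r)$, and we return it.
Otherwise, binary search finds the first step at which the least frequency exceeds
$t$. Only the color of the entry added in that step changes its frequency, so it
had frequency $t$ just before. It occurs at most $t$ times in $[l,r)$, and we
return it. We use $O(\log n)$ score queries in all. Insertions and deletions are
handled as in Appendix~\ref{insdel}.
\end{proof}

\section{Path Mode Query}\label{path}

\begin{theorem}
A fixed tree with $n$ colored nodes can be stored in $O(n\log n)$ space so that
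recoloring a node, and finding a mode of the path between two nodes, take
$O(n^{0.623})$ deterministic worst-case time. The preprocessing time is
$O(n^{1.623})$.
\end{theorem}
\begin{proof}
Take a centroid decomposition. Every node lies in $O(\log n)$ components, whose
sizes decrease geometrically. Every path lies in a component whose centroid is on
the path, and this component can be found in $O(\log n)$ time.

Root a component at its centroid $z$ and traverse it depth first. For each node
other than $z$, write its color with sign $+1$ on entering it and with sign $-1$
on leaving it. Call the resulting sequence $Z$. On the prefix of $Z$ that ends on
entering a node $x$, the score of a color is its frequency on the path from $z$ to
$x$, with $z$ excluded. For $x=z$ we use the empty prefix.

For each component, store the signed array formed by the reversal of $Z$, then the
color of $z$ with sign $+1$, then $Z$, padded with blanks. A path from $x$ to $y$
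through $z$ corresponds to one range of this array. The range consists of the
reversed prefix for $x$, the middle entry, and the prefix for $y$. Scores on it
equal frequencies on the path, so one score query gives the frequency of a mode.
To find the mode itself, we binary search over the initial parts of the path, as in
Section~\ref{query}. Ancestor jump pointers give the $j$th node of a path in
$O(\log n)$ time.

Recoloring a node changes at most four entries in each component containing it.
We apply Theorems~\ref{thmq} and~\ref{thmu} with $k=1.652$ and small $\eps$, and
load each array by updates. The time bounds follow from \eqref{rect} by summing
over the geometrically decreasing sizes. The arrays have total length
$O(n\log n)$.
\end{proof}

\appendix
\section{Insert/Delete Operations}\label{insdel}

We use Willard's solution to the file maintenance problem~\cite{Wil92}. It keeps a
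sequence of at most $N$ items, in order, in an array of $O(N)$ positions. It is
deterministic and uses linear space, and an insertion or deletion takes
$O(\log^2N)$ item moves and polylogarithmic time in the worst case.

\begin{proof}[Proof of Theorem~\ref{main}]
First suppose that the length never exceeds a known bound $N$. Lay out the sequence
by file maintenance in a signed array of length $\Theta(N)$, with all signs $+1$
and unused positions blank. A replacement is one update, and a move is at most two.
A binary tree that counts the nonblank positions converts ranks to positions in
$O(\log N)$ time. Section~\ref{query} gives query time $\tO(N^{k/(k+1)})$. In
Theorem~\ref{thmu} we have $g=\Theta(N^{1/(k+1)})$, so choosing $\eps<\delta/5$
gives the claimed update time with $N$ in place of $n$. The space is $O(N)$.

To keep $N=\Theta(n)$, divide the modifications into rounds. A round that starts at
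length $m$ lasts $\lceil m/4\rceil$ modifications. During the round we gradually
initialize a new structure with $N=2m$, and then copy the sequence into it from
left to right, $O(1)$ elements per modification. A modification that falls in the
prefix already copied is applied to both structures. At the end of the round the
new structure replaces the old one. It lives for two rounds, during which the
length stays in $[m/2,2m]$ once $m$ exceeds a constant. The time and space bounds
thus hold in terms of the current length. The bound $O(n^{0.623})$ follows from
\eqref{rect} with $k=1.652$ and $\delta=10^{-4}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AGM97} N. Alon, Z. Galil, and O. Margalit. On the exponent of the all
pairs shortest path problem. \emph{J. Comput. Syst. Sci.}, 54(2), 1997.
\bibitem{ABZ26} A. Amanov, M. van den Berg, and J. Zuiddam. Multiplying matrices
via polynomials: exposition and barriers. arXiv:2610.30054, 2026.
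\bibitem{BS80} J. L. Bentley and J. B. Saxe. Decomposable searching problems I:
Static-to-dynamic transformation. \emph{J. Algorithms}, 1(4), 1980.
\bibitem{C14} T. M. Chan, S. Durocher, K. G. Larsen, J. Morrison, and B. T.
Wilkinson. Linear-space data structures for range mode query in arrays.
\emph{Theory Comput. Syst.}, 55(4), 2014.
\bibitem{CDXZ22} S. Chi, R. Duan, T. Xie, and T. Zhang. Faster min-plus product
for monotone instances. In \emph{STOC}, 2022.
\bibitem{diG26} F. di Gravina. Faster deterministic batched range mode.
arXiv:2610.24273, 2026.
\bibitem{EHMS18} H. El-Zein, M. He, J. I. Munro, and B. Sandlund. Improved time
and space bounds for dynamic range mode. In \emph{ESA}, 2018.
\bibitem{GH22} Y. Gao and M. He. Faster path queries in colored trees via sparse
matrix multiplication and min-plus product. In \emph{ESA}, 2022.
\bibitem{GPVX21} Y. Gu, A. Polak, V. Vassilevska Williams, and Y. Xu. Faster
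monotone min-plus product, range mode, and single source replacement paths. In
\emph{ICALP}, 2021.
\bibitem{JPSX26} C. Jin, J. Park, B. Saha, and Y. Xu. Deterministic monotone
min-plus product and convolution. arXiv:2605.07150, 2026.
\bibitem{JX22} C. Jin and Y. Xu. Tight dynamic problem lower bounds from
generalized BMM and OMv. In \emph{STOC}, 2022.
\bibitem{KMS05} D. Krizanc, P. Morin, and M. Smid. Range mode and range median
queries on lists and trees. \emph{Nordic J. Comput.}, 12(1), 2005.
\bibitem{OAI26} OpenAI. An upper bound of $9/4$ for the matrix multiplication
exponent. Preprint, October 2026.
\bibitem{OvL81} M. H. Overmars and J. van Leeuwen. Worst-case optimal insertion
and deletion methods for decomposable searching problems. \emph{Inf. Process.
Lett.}, 12(4), 1981.
\bibitem{SX20} B. Sandlund and Y. Xu. Faster dynamic range mode. In \emph{ICALP},
2020.
\bibitem{Uzn26} P. Uzna\'nski. Rectangular matrix multiplication from polynomial
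products. arXiv:2610.10494, 2026.
\bibitem{VX20} V. Vassilevska Williams and Y. Xu. Truly subcubic min-plus product
for less structured matrices, with applications. In \emph{SODA}, 2020.
\bibitem{VXXZ24} V. Vassilevska Williams, Y. Xu, Z. Xu, and R. Zhou. New bounds
for matrix multiplication: from alpha to omega. In \emph{SODA}, 2024.
\bibitem{Wil92} D. E. Willard. A density control algorithm for doing insertions
and deletions in a sequentially ordered file in good worst-case time.
\emph{Inf. Comput.}, 97(2), 1992.
\bibitem{ZBC26} J. Zhou, B. Bals, S. Chakraborty, G. Loukides, S. P. Pissis, and
K. Sadakane. Nearly-optimal dynamic subtree mode. arXiv:2611.37616, 2026.
\end{thebibliography}

\end{document}
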